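\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sgn}{\mathrm{sgn}}

\title[Top weight cohomology of $\mathcal{M}_{2,n}$]{Top weight cohomology of $\mathcal{M}_{2,n}$: a closed formula and rates of growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit symmetric function that determines the $S_n$-representation on the rational homology of the tropical moduli space $\Delta_{2,n}$, and hence on the top weight cohomology of $\mathcal{M}_{2,n}$, for every $n\le 12$. For arbitrary $n$, it gives the multiplicity of every irreducible with at most four boxes outside its first row or at most six outside its first column. We also prove that almost all of the homology lies in the top degree, where the Betti number is asymptotic to $n!/12$.

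The proofs use the homology of a free Lie algebra with coefficients in Schur functors of the adjoint representation. They involve no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $\Delta_{2,n}$ be the moduli space of stable $n$-marked tropical curves of genus $2$ and total length $1$. Its reduced rational homology is $S_n$-equivariantly isomorphic to the top weight cohomology of $\mathcal{M}_{2,n}$ \cite{CGP}, and it vanishes outside degrees $n+1$ and $n+2$ \cite{Chan}. The equivariant Euler characteristic is known \cite{CFGP}, so the problem is to find $\rH_{n+1}(\Delta_{2,n};\Q)$. Computer calculations have done this for $n\le 11$, and for a few irreducibles at some larger $n$ \cite{BCGY,GH}. To our knowledge, the only multiplicities known for all $n$ are those of $(n)$, $(n-1,1)$ and their conjugates.

Write $p_d,h_j,e_j,s_\lambda$ for the usual symmetric functions, $f[g]$ for plethysm, $\lambda^*$ for the conjugate of $\lambda$, and $\chi_\lambda$ for the corresponding irreducible. Let $\ell=-\sum_{d\ge1}\frac{\mu(d)}{d}\log(1-p_d)$ be the character of the free Lie algebra, and put
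\begin{gather*}
A_k=(1-p_1)\sum_{j\ge k}h_j[\ell],\qquad B_q=(1-p_1)\sum_{j\ge0}e_{q+2j}[\ell],\\
C=(p_1-1)\,s_{(3,1)}[\ell]+p_1A_3+e_2[A_2-h_2]-h_4-e_6,\\
\Phi=C+\sum_{m\ge2\text{ even}}\left\lfloor \frac m6\right\rfloor A_{m+1}
+\sum_{\substack{m\ge 2\text{ even}\\ m\ne4}}\left\lfloor\frac{m+4}6\right\rfloor B_{2m}.
\end{gather*}
All sums are finite in each degree.

\begin{thm}\label{thm:main}
Let $\lambda\vdash n$ satisfy at least one of the conditions
\[
\textup{(a) } n\le 12,\qquad \textup{(b) } \lambda_1\ge n-4,\qquad \textup{(c) } \lambda^*_1\ge n-6.
\]
Then the multiplicity of $\chi_\lambda$ in $\rH_{n+1}(\Delta_{2,n};\Q)$ is the coefficient of $s_{\lambda^*}$ in $\Phi$. In particular, $\sgn_{12}\otimes\rH_{13}(\Delta_{2,12};\Q)$ has dimension $9864737$, and its character is the degree $12$ part of
\[B_4+C+A_7+A_9+A_{11}+e_{12}.\]
\end{thm}

\noindent The resulting Betti numbers are in Table~\ref{table:data}. Every multiplicity listed in the partial calculations of \cite[Table 2]{BCGY} falls under (b) or (c), and so now belongs to a family known for all $n$.

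\begin{table}[ht]
{\small
\begin{tabular}{|r|r|r|r|r|r|r|}
\hline
$n$ & $B_4$ & $C$ & $A_7+A_9+A_{11}$ & $B_{12}$ & $\dim\rH_{n+1}$ & $\dim\rH_{n+2}$\\
\hline
7 & 154 & 0 & 1 & 0 & 155 & 575\\
8 & 1044 & 1 & 21 & 0 & 1066 & 4426\\
9 & 8028 & 315 & 323 & 0 & 8666 & 38906\\
10 & 69264 & 7176 & 4572 & 0 & 81012 & 383412\\
11 & 663696 & 122892 & 64144 & 0 & 850732 & 4177132\\
12 & 6999840 & 1944636 & 920260 & 1 & 9864737 & 49781537\\
\hline
\end{tabular}}
\vspace{.2cm}
\caption{Dimensions of the summands of $\Phi$, and Betti numbers of $\Delta_{2,n}$.}
\label{table:data}
\end{table}

For $n\ge4$ the two Betti numbers differ by $n!/12$ \cite{Chan}. Our second result shows that this difference accounts for almost all of the homology.

\begin{thm}\label{thm:growth}
There are constants $c_1,c_2>0$ such that, for all large $n$,
\[
c_1\,\frac{n!}{n^{1-\log 2}\,(\log n)^{3/2}}\ \le\ \dim\rH_{n+1}(\Delta_{2,n};\Q)\ \le\ c_2\,\frac{n!}{\sqrt{\log n}}.
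\]
Consequently $\dim\rH_{n+2}(\Delta_{2,n};\Q)\sim n!/12$.
\end{thm}

We do not determine the whole representation for all $n$. The first case left open is $n=13$, and for large $n$ the formula of Theorem~\ref{thm:main} cannot hold for every $\lambda$ (Remark~\ref{rmk:limits}). The proofs have three steps.

\subsubsection{Reduction to a free Lie algebra}
The homology of $\Delta_{2,n}$ is a sum of groups $H_i(L;\Sch_{(a,b)}L)$, where $L$ is a free Lie algebra. The terms with $b=0$ and with $(a,b)=(1,1)$ are known. In \S\ref{sec:lie} we describe each $H_1$ as the kernel of an operator that brackets two factors of a monomial. Degenerating this operator gives the upper bound in Theorem~\ref{thm:growth}.

\subsubsection{The partition $(3,1)$}
In \S\ref{sec:31} we compute the term $(a,b)=(3,1)$ for all $n$. It has character $C$.

\subsubsection{The remaining partitions}
All other terms have $b\ge1$ and $a+b\ge6$. We compute them for $n\le12$ in \S\ref{sec:low}. In \S\ref{sec:long} a positivity argument computes their multiplicities in cases (b) and (c).

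\subsection{Related work}

\subsubsection{Homology of $\Delta_{2,n}$}
Bibby, Chan, Gadish and Yun \cite{BCGY} reduced the problem to compactified configurations on a graph, extending the calculations of \cite{Chan,Yun}. The trivial and sign multiplicities are due to Conant, Costello, Turchin and Weed \cite{CCTW}. Those of $(n-1,1)$ and its conjugate are deduced in \cite{GH} from \cite{PV,Pow22}.

The work closest to ours is that of Gadish and Hainaut \cite{GH}. They prove Proposition~\ref{prop:decomp}, whose form was discovered by Petersen and Tommasi, and they find the summands $A_{m+1}$ and $B_4$. They also use Euler characteristics of the individual terms as lower bounds. The lower bound in Theorem~\ref{thm:growth} is an asymptotic evaluation of that idea.

\subsubsection{Lie algebra homology}
The formulation by Lie algebra homology, and the right module structure used in \S\ref{sec:31}, are due to Powell \cite{Pow22,Pow23}. He computes $H_1(L;L^{\otimes m})$ in degree $m+2$ in \cite{Pow25}. Carter and Ward \cite{CW} give a Koszul dual description, and show that the same groups govern the weight $11$ compactly supported cohomology of $\mathcal{M}_{2,n}$. The map in \S\ref{sec:31} is modeled on Solomon's description of invariant differential forms \cite{Sol}, and the operator in Lemma~\ref{lem:positive} is a Gaudin Hamiltonian.

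\section{Homology of a free Lie algebra}\label{sec:lie}

We work over $\Q$. Let $L=\bigoplus_{d\ge1} L_d$ be the free Lie algebra on a vector space $V$, let $T$ be its enveloping algebra, and put $L'=[L,L]$. By the Shirshov--Witt theorem, $L'$ and $L_{\ge3}$ are free on homogeneous generators \cite{Reu}. Every construction $X$ below is a sum of Schur functors of $V$, so it can also be evaluated on super vector spaces. We write $X(n)$ for its multilinear part on $n$ letters, which is an $S_n$-representation, and $\ch X$ for its character. Formulas involving powers, such as $x^a\otimes y$, stand for their polarizations. The unsigned Stirling numbers of the first kind are denoted $c(n,m)$.

For a partition $\nu$, put $\cH_i^\nu=H_i(L;\Sch_\nu L)$. This is the homology of the two-term complex $V\otimes\Sch_\nu L\to\Sch_\nu L$, so
\begin{equation}\label{eq:euler}
\ch\cH_0^\nu-\ch\cH_1^\nu=(1-p_1)\,s_\nu[\ell].
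\end{equation}
For $\nu\vdash m$ this gives
\begin{equation}\label{eq:eulerdim}
\dim\cH_1^\nu(n)-\dim\cH_0^\nu(n)=\dim\chi_\nu\cdot\bigl(c(n-1,m)-c(n-1,m-1)\bigr).
\end{equation}

\subsection{Decomposition of the homology of $\Delta_{2,n}$}
Let $H=\Q^2$, and set
\[M=\Sym(L\otimes H)=\bigoplus_{a\ge b\ge0}\Sch_{(a,b)}L\otimes\Sch_{(a,b)}H.\]
Define $r_{(a,b)}$ to be $\lfloor(a-b)/6\rfloor$ if $a,b$ are even, $\lfloor(a-b)/6\rfloor+1$ if $a,b$ are odd, and $0$ otherwise. We cite \cite{BCGY,GH} with the numbering of their arXiv versions.

\begin{prop}[{\cite[Proposition 1.10]{GH}}]\label{prop:decomp}
For $i=0,1$,
\[\sgn_n\otimes\rH_{n+2-i}(\Delta_{2,n};\Q)\cong\bigoplus_{a\ge b\ge0}\cH_i^{(a,b)}(n)^{\oplus r_{(a,b)}}.\]
\end{prop}

\begin{proof}
We recall the argument to fix conventions. Consider the compactified configuration space of $n$ points on a wedge of two circles. By \cite[Lemmas 2.4, 2.6, 2.8]{BCGY}, its reduced cellular cochain complex, twisted by $\sgn_n$, is the multilinear part of the adjoint action $V\otimes T\otimes T\to T\otimes T$. Generators of $\mathrm{Out}(F_2)$ act on $T\otimes T$ by Hopf algebra operations. These preserve the PBW filtration, which splits $L$-equivariantly, and they act on its associated graded $M$ through $GL(H)$.

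By \cite[Theorem 3.2]{BCGY}, it remains to take the $\sgn_3$-isotypic part for the automorphism group $S_2\times S_3$ of the theta graph. Here $S_2$ acts on $H$ by $\pm1$, and $S_3$ acts by its standard representation. The dimension of this part of $\Sch_{(a,b)}H$ is $r_{(a,b)}$.
\end{proof}

\subsection{Removing a letter}
Fix a basis $\eta_1,\eta_2$ of $H$. A monomial of $M$ is a product of \emph{blocks} $l\otimes\eta_c$ with $l\in L_d$. We call $c$ the \emph{color} and $d$ the \emph{size} of the block. A block of size one is a \emph{singleton}.

Define $F\colon M\to M\otimes L'$ by summing, over all ways of deleting a block $l\otimes \eta_1$ and a block $l'\otimes\eta_2$, the remaining monomial tensored with $[l,l']$. This map is $SL(H)$-equivariant. Put
\[\mathrm m_c(w\otimes l)=w\cdot(l\otimes\eta_c),\qquad \delta_c=\mathrm m_c\circ F,\qquad K=\ker\delta_1\cap\ker\delta_2,\]
and write $K=\bigoplus K_\nu\otimes\Sch_\nu H$. The same definitions give $K(\mathfrak g)$ for any Lie algebra $\mathfrak g$.

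\begin{lem}\label{lem:remove}
The restriction of $\cH_1^{(a,b)}(n)$ to $S_{n-1}$ is $K_{(a,b)}(n-1)$. If $e$ is the last letter, and $e$ does not occur in the elements $l_i\in L$, then the class of a cycle $e\otimes w+\sum l_i\otimes w_i$ corresponds to $w$.
\end{lem}

\begin{proof}
Let $L^-$ and $M^-$ be built on the other letters. The part of $L$ linear in $e$ is the free $U(L^-)$-module on $e$. Hence the part of $M$ linear in $e$ is a free $U(L^-)$-module with coinvariants $H\otimes M^-$. So the homology we want is that of $e\otimes M^-\to H\otimes M^-$.

In the coinvariants, $([e,l]\otimes\eta)\,w'$ equals $(e\otimes\eta)\,(l\cdot w')$. Summing over the blocks of $w$, we find that the differential is $e\otimes w\mapsto\eta_1\otimes\delta_2w-\eta_2\otimes\delta_1w$.
\end{proof}

The same argument identifies the restrictions of $\cH_0^{(m+1)}$ and $\cH_0^{(1^q)}$ with $\Sym^mL$ and $\Lambda^{q-1}L/\partial\Lambda^qL$, where $\partial$ is the Chevalley--Eilenberg differential. It follows that $x^{m+1}\mapsto x\otimes x^m$ induces an isomorphism $\cH_0^{(m+1)}\cong\cH_1^{(m)}$. By \cite[Theorem 1.8]{GH}, we also have $\cH_0^{(1^{q+2})}\cong\cH_1^{(1^q)}$ for $q\ge2$. With \eqref{eq:euler}, these give
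\begin{equation}\label{eq:known}
\ch\cH_0^{(m+1)}=\ch\cH_1^{(m)}=A_{m+1},\qquad \ch\cH_0^{(1^q)}=B_q,\qquad \ch\cH_1^{(1,1)}=B_4.
\end{equation}
In degree $n$, the dimension of $A_{m+1}$ is $c(n-1,m)$.

We record three properties of the operators. To \emph{remove} a block means to differentiate with respect to it.

\begin{itemize}
\item Removing a singleton commutes with $\delta_1$ and $\delta_2$, since a bracket is never a singleton.
\item The monomials with $a$ blocks of color $1$ and $b$ of color $2$ span $\Sym^aL\otimes\Sym^bL$. On this space $\delta_2(x^a\otimes y)=a\,x^{a-1}\otimes\ad_x(y)$. The elements of the subspace $\Sym^{a+b}L$ are called \emph{symmetric}, and $F$ kills them.
\item When $b=1$, the conditions $w\in K$ and $Fw=0$ are equivalent. Thus $K_{(a,1)}$ is the space of \emph{solutions} of $Fw=0$ in $\Sym^aL\otimes L$, modulo symmetric ones.
\end{itemize}

\section{Calculations in low degree}\label{sec:low}

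\begin{lem}\label{lem:cycle}
For $j\ge2$, the map
\[\Sym^jV\otimes V^{\otimes k}\to\Sym^{j-1}V\otimes V^{\otimes(k+1)},\qquad v^j\otimes t\mapsto v^{j-1}\otimes(vt-tv),\]
has kernel $\Sym^{j+k}V$.
\end{lem}

\begin{proof}
The kernel consists of the tensors in $V^{\otimes(j+k)}$ fixed by $S_j$ and by the cycle $(j,j+1,\dots,j+k)$. These generate $S_{j+k}$.
\end{proof}

\begin{lem}\label{lem:vanish}
If $b\ge1$ and $N<2a+b-1$, then $K_{(a,b)}(N)=0$.
\end{lem}

\begin{proof}
Let $w\in\Sym^aL\otimes\Sym^bL$ have degree $N$, with $\delta_2w=0$. We show that $w$ is symmetric. Let $j$ be the least number of singletons of color $1$ in a monomial of $w$, and let $w_j$ be the corresponding component. The bound on $N$ forces $j\ge2$.

The terms of $\delta_2w$ with $j-1$ such singletons come only from $w_j$, by letting a singleton act on $\Sym^bL\subset T$. By Lemma~\ref{lem:cycle}, $w_j\in\Sym^{a-j}L'\otimes\Sym^{j+b}V$. So we can cancel $w_j$ by subtracting a symmetric element, and this increases $j$. Repeating, we reach zero.
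\end{proof}

\begin{prop}\label{prop:hook}
We have $K_{(a,1)}(N)=0$ for $N\le2a$. If $a\ge3$, then $K_{(a,1)}(2a+1)$ is the sign representation.
\end{prop}

\begin{proof}
Call a solution \emph{normalized} if its block of color $2$ is never a singleton. The component of $Fw=0$ with last factor in $L_2$ says that the terms of $w$ with a singleton of color $2$ are symmetric in all their singletons. So any solution can be normalized by subtracting a symmetric element. A normalized symmetric element lies in $\Sym^{a+1}L'$. Hence, for $N\le2a+1$, we may identify $K_{(a,1)}(N)$ with the normalized solutions. By Lemma~\ref{lem:cycle}, a nonzero one has a monomial with at most one singleton, and so $N\ge 2a+1$.

Now let $N=2a+1$ and $a\ge2$. Removing any block of color $1$ preserves normalized solutions. By the bound just proved, such blocks therefore have size at most two. Thus
\[w=G_1+\dots+G_a,\qquad G_s\in\Sym^sV\otimes\Sym^{a-s}L_2\otimes L_{s+1}.\]
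Let $D_d$ bracket a block of color $1$ and size $d$ onto the block of color $2$. The equations are
\[D_1G_1=0,\qquad D_1G_{s+1}+D_2G_s=0\quad(1\le s<a).\]
By Lemma~\ref{lem:cycle}, $G_1$ determines $w$. The first equation says that $G_1\in\Lambda^3V\otimes\Sym^{a-1}L_2$. Since $\Lambda^2L_2\to L_4$ is injective, $G_2=0$ exactly when $G_1$ is symmetric in all its blocks of size two. This happens exactly when $G_1$ is alternating in all letters. These solutions form a copy of $\Lambda^{2a+1}V$, and $w\mapsto G_2$ is injective on the quotient $Q_a$.

For $a=2$, the quotient $Q_2$ embeds in $\Sym^2V\otimes L_3$, which does not contain $\Sch_{(2,1^3)}V$. So in this case $G_1\in\Lambda^5V\oplus\Sch_{(2,2,1)}V$.

Let $a=3$. Since $L_2\otimes L_3\to L_5$ is injective, $G_3=0$ implies $G_2=0$. Hence $Q_3$ embeds in $\Sym^3V\otimes L_4$, and its constituents have first row at least $3$. The only such constituents of $\Lambda^3V\otimes\Sym^2L_2$ are $(3,3,1)$ and $(3,2,1,1)$, each occurring once. Write $v_{ij}$ and $v_{ijk}$ for wedge products of basis vectors of $V$. The second constituent has highest weight vector
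\[v_{123}\otimes v_{12}v_{14}-v_{124}\otimes v_{12}v_{13}+v_{134}\otimes v_{12}v_{12}.\]
Removing the block $v_{12}$ gives $v_{123}\otimes v_{14}-v_{124}\otimes v_{13}+2v_{134}\otimes v_{12}$. The natural map $\Lambda^3V\otimes\Lambda^2V\to\Lambda^4V\otimes V$ sends this to $4\,v_{1234}\otimes v_1$, which is incompatible with the case $a=2$. So $K_{(3,1)}(7)\subset\chi_{(1^7)}\oplus\chi_{(3,3,1)}$. It is the restriction of an $S_8$-representation, so the branching rule excludes $\chi_{(3,3,1)}$. Thus $Q_3=0$.

For $a>3$, removing $a-3$ blocks of color $1$ and size two must kill $G_2$, because $Q_3=0$. As $G_2$ has $a-2$ such blocks, it vanishes.
\end{proof}

\begin{prop}\label{prop:33}
We have $K_{(3,3)}(N)=0$ for $N\le11$.
\end{prop}

\begin{proof}
Suppose $w\in K$ is a nonzero $SL(H)$-invariant element of degree $N\le11$ with six blocks. Let $s$ be the largest number of singletons in a monomial of $w$, and let $w^{(s)}$ be the corresponding component. Removing all $s$ singletons shows that
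\[w^{(s)}\in\bigoplus_{a\le3,\ a+b=6-s}\Sch_{(3-b,3-a)}V\otimes K_{(a,b)}(L').\]
The Lie algebra $L'$ is free on generators of degree at least two. By Lemma~\ref{lem:vanish} and Proposition~\ref{prop:hook}, the summands $(a,b)=(2,1),(3,1),(2,2),(3,2),(3,3)$ vanish in degrees below $13,16,12,15,16$, respectively. So either $s\ge4$, or $s=3$ and $(a,b)=(3,0)$.

The element $Fw$ is killed by $\mathrm m_1$ and $\mathrm m_2$, which do not affect singletons. Comparing color weights gives
\begin{equation}\label{eq:koszul}
\ker\mathrm m_1\cap\ker\mathrm m_2\cap\bigl(\Sym^p(L'\otimes H)\otimes L'\bigr)=
\begin{cases}0&p\le1,\\ \Lambda^3L'\otimes\Lambda^2H&p=2.\end{cases}
\end{equation}
Indeed, $\mathrm m_2$ is injective when all $p$ blocks have color $1$, and likewise with the colors exchanged. When $p=2$ and the colors differ, the two conditions say that the last factor is antisymmetric with each block.

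Suppose $s\ge4$. Let $\Omega$ be the part of $F$ that brackets two singletons. Its kernel on $\Sym^s(V\otimes H)$ is $\Sym^sV\otimes\Sym^sH$, so $\Omega$ is injective on all the summands above with $s\ge4$. The terms of $Fw$ with $s-2$ singletons and last factor in $L_2$ are $\Omega w^{(s)}$. By \eqref{eq:koszul}, we must have $s=4$ and $w^{(4)}\in\Sch_{(2,2)}V\otimes K_{(1,1)}(L')$.

Now $\Omega$ maps $\Sch_{(2,2)}V$ into the symmetric part of $\Lambda^2V\otimes L_2$. Consider a component of $w^{(4)}$ with a block of size two. Its image has three factors $\Lambda^2V$. It is symmetric in the first two and, by \eqref{eq:koszul}, antisymmetric in the last two, so it is zero. Hence
\[w^{(4)}\in\Sch_{(2,2)}V\otimes\ker(\Lambda^2L_{\ge3}\to L_{\ge3}).\]
This kernel starts in degree $9$, because $L_{\ge3}$ is free. So $N\ge13$, a contradiction.

Finally, suppose $s=3$. Then $w^{(3)}=G\otimes\kappa$, where $G\in\Sym^3V\otimes\Sym^3L'$ and $\kappa$ is the invariant in $\Sym^3H\otimes\Sym^3H$. Consider the terms of $Fw$ with two singletons and last factor in $L_3$. They equal $G'\otimes\kappa'$, where $G'$ is obtained from $G$ by bracketing a singleton with a block of size two, and $\kappa'$ is a nonzero invariant in $\Sym^2H\otimes\Sym^2H$. By \eqref{eq:koszul}, $G'=0$. By Lemma~\ref{lem:cycle}, $G$ has no block of size two. So $N\ge12$, again a contradiction.
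\end{proof}

\section{The partition $(3,1)$}\label{sec:31}

\begin{prop}\label{prop:31}
We have $\ch\cH_0^{(3,1)}=p_1A_3+e_2[A_2-h_2]-h_4-e_6$, and therefore $\ch\cH_1^{(3,1)}=C$.
\end{prop}

Put $\cA_k=\cH_0^{(k)}$, so that $\cA_1=V$. Write $\cA_2=\Sym^2V\oplus\cA'$, where $\cA'$ is the part of degree at least $3$. The graded dual $\cA_k^*$ is the space of invariant polynomials of degree $k$ on $L$. The dual of $\cH_0^{(3,1)}$ is the space of invariant closed $2$-forms on $L$ with quadratic coefficients. Let
\[\Psi\colon\cH_0^{(3,1)}\longrightarrow E=(\cA_3\otimes V)\oplus\Lambda^2\cA_2\]
be the transpose of the map $f\otimes\xi\mapsto df\wedge d\xi$, $q\wedge q'\mapsto dq\wedge dq'$.

These constructions are natural for homomorphisms of free Lie algebras, with $V=L/L'$. So they are right modules over the Lie operad, which acts by substituting Lie words for letters. Below, \emph{module} has this meaning.

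\begin{lem}\label{lem:coker}
Let $Q=\operatorname{coker}\Psi$, and let $Q'\subset Q$ be the image of $\Lambda^2\cA'$. Then $Q'$ is a quotient of $\Lambda^6V$, and there is an isomorphism of modules $Q_{\ge5}/Q'\cong\cA'\otimes\Sym^2V$.
\end{lem}

\begin{proof}
In degrees at least $5$, the dual of $Q$ is the space of relations
\[\sum df\wedge d\xi+\sum dq\wedge d(\xi\xi')+\sum dq\wedge dq'=0,\]
with $f\in\cA_3^*$, $\xi,\xi'\in V^*$ and $q,q'\in\cA'^*$. Regard the third sum as an element $\Xi\in\Lambda^2\cA'^*$, and put
\[g(x,a,b;x',a',b')=\Xi\bigl(x\cdot[a,b],\,x'\cdot[a',b']\bigr).\]
This determines $\Xi$, and by invariance it is alternating in each triple. Evaluate the relation at the point $x$ on two tangent vectors in $L'$. The first two sums vanish, so $g=0$ when $x=x'$. Hence $g$ is alternating in all six arguments.

Invariance also shows that $g([a,b],c,d;\,\cdot\,)$ is unchanged when $(a,b)$ and $(c,d)$ are exchanged. It is therefore alternating in all seven variables. By the Jacobi identity its cyclic sum over $a,b,c$ is zero, so it vanishes. Thus $g\in\Lambda^6V^*$, which proves the first claim.

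The dual of $Q_{\ge5}/Q'$ consists of the relations with $\Xi=0$. Every second sum occurs in one, since
\[dq\wedge d(\xi\xi')=d(q\xi)\wedge d\xi'+d(q\xi')\wedge d\xi.\]
The second sum also determines the relation. Indeed, if $\sum df_i\wedge d\xi_i=0$ with the $\xi_i$ independent, then each $df_i$ vanishes on $L'$, and the relation has degree $4$. So the inclusion $\cA'\otimes\Sym^2V\subset E/\Lambda^2\cA'$ induces the stated isomorphism.
\end{proof}

\begin{lem}\label{lem:generated}
The module $\ker\Psi$ is generated in degrees at most $8$.
\end{lem}

\begin{proof}
For a Schur functor $P$ of degree $d$, the module $P(L)$ is projective and generated in degree $d$. Let $\Tor_j$ denote the derived functors of indecomposables. Call a module \emph{$d$-regular} if its $\Tor_j$ vanishes in degrees above $d+j$ for all $j$. Tensoring minimal resolutions shows that these bounds add under tensor products.

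The Chevalley--Eilenberg complex resolves $V$ by the modules $\Lambda^{j+1}L$, so $V$ is $1$-regular. A module concentrated in degree $d$ is a summand of a sum of copies of $V^{\otimes d}$, so it is $d$-regular.

The complex $\Lambda^\bullet L\otimes L$ has homology $V$ and $\cA_2$, in homological degrees $0$ and $1$. Its $1$-cycles are a second syzygy of $V$, and its $1$-boundaries are resolved by the modules $\Lambda^{j+2}L\otimes L$. Both are therefore $3$-regular, and so is their quotient $\cA_2$. The same then holds for $\cA'=\ker(\cA_2\to\Sym^2V)$. By Lemma~\ref{lem:coker}, $Q$ is $6$-regular.

The presentations $L\otimes\Sym^kL\to\Sym^kL$ of the $\cA_k$ show that $\Tor_1E$ vanishes above degree $5$. Also, $\cH_0^{(3,1)}$ is generated in degree $4$. The lemma now follows from the exact sequences
\[\Tor_2Q\to\Tor_1(\operatorname{im}\Psi)\to\Tor_1E,\qquad \Tor_1(\operatorname{im}\Psi)\to\Tor_0(\ker\Psi)\to\Tor_0\cH_0^{(3,1)}.\qedhere\]
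\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:31}]
In degree $4$, the source of $\Psi$ is the irreducible $\Sch_{(3,1)}V$ and $\Psi\neq0$, so $\Psi$ is injective there. In degrees at least $5$, Lemma~\ref{lem:coker} shows that $\operatorname{im}\Psi$ has character $p_1A_3+e_2[A_2-h_2]-\ch Q'$.

For $n=5,6,7,8$, the first two terms have total dimension $15,76,420,2668$. By \eqref{eq:eulerdim} and Proposition~\ref{prop:hook}, the dimensions of $\cH_0^{(3,1)}(n)$ are $15,75,420,2667+1$. Hence $Q'=\Lambda^6V$, and $\Psi$ is injective in degrees at most $8$. By Lemma~\ref{lem:generated} it is injective in all degrees. The term $-h_4$ gives the correct value in degree $4$, and \eqref{eq:euler} gives the second assertion.
\end{proof}

\section{Long rows and long columns}\label{sec:long}

In this section $V=\Q v\oplus W$, where $W$ is even with basis $w_1,\dots,w_k$, and $v$ is either even or odd. We keep only the parts that are multilinear in $w_1,\dots,w_k$.

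The branching rule gives the following test. Let $X$ be a sum of Schur functors, and suppose that the functor obtained by restricting each $X(n)$ to $S_{n-1}$ vanishes on this $V$ for all $k\le k_0$. If $v$ is even, then $X$ has no constituent with at most $k_0+1$ boxes outside the first row. If $v$ is odd, the same holds for the first column.

Put $z=v$ if $v$ is even, and $z=[v,v]$ if $v$ is odd. Then $z$ is even, $[z,v]=0$, and $L=\langle v,z\rangle\oplus I$, where $I$ is the ideal generated by $W$. By Lazard elimination \cite{Reu}, $I$ is free on the elements $\ad_v^iw_j$. So the part of $I$ multilinear in $\{w_j:j\in S\}$ is a free module over $\Q[t_j:j\in S]$, on which $\ad_z$ acts as $t_S=\sum_{j\in S}t_j$. In particular, $\ad_z$ and $\ad_v$ are injective on $I$.

\begin{lem}\label{lem:positive}
Let $w$ be a nonzero element of $K_{(a,b)}\otimes\Sch_{(a,b)}H$ in which every monomial has a block $z$. Then $b\le1$. If no monomial has an odd block $v$, then $b=0$.
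\end{lem}

\begin{proof}
Let $s\ge1$ be the least number of blocks $z$ in a monomial of $w$, and let $w_s$ be the corresponding component. Fix the partition $S_1,\dots,S_p$ of the $w_j$ into blocks, and the number $i\le2$ of odd blocks $v$. The corresponding part of $w_s$ is a collection of polynomials in $t_1,\dots,t_k$ with values in $\Sym^sH\otimes H^{\otimes p}\otimes\Lambda^iH$.

The only terms of $\delta_1$ and $\delta_2$ that lower the number of blocks $z$ are those that bracket $z$ with a block in $I$. Let $\sigma_j$ exchange one fixed factor of $\Sym^sH\subset H^{\otimes s}$ with the $j$th factor of $H^{\otimes p}$. The terms with $s-1$ blocks $z$ in the equation $\eta_1\otimes\delta_2w-\eta_2\otimes\delta_1w=0$ are then
\[\sum_{j=1}^p t_{S_j}(1-\sigma_j)\,w_s=0.\]
Each $1-\sigma_j$ is positive semidefinite. So at positive real values of the $t_j$, the vector $w_s$ is fixed by every $\sigma_j$. By Zariski density this holds identically. Hence the colors of $w_s$ lie in $\Sym^{s+p}H\otimes\Lambda^iH$, which proves both claims.
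\end{proof}

A monomial has at most $k$ blocks in $I$ and at most two odd blocks $v$. Lemma~\ref{lem:positive} therefore gives
\begin{equation}\label{eq:longvanish}
K_{(a,b)}=0\quad\text{if}\quad
\begin{cases}v\text{ is even},\ b\ge1\text{ and }a+b>k,\text{ or}\\ v\text{ is odd},\ b\ge2\text{ and }a+b>k+2.\end{cases}
\end{equation}

It remains to treat $b=1$ with $v$ odd. Identify $\Sch_{(a,1)}L$ with $(\Sym^aL\otimes L)/\Sym^{a+1}L$. Let $u$ be an odd element of $L$ with coefficients in a Grassmann algebra. The chain $u\otimes([u,u]^a\otimes u)$ is a cycle, because its boundary $[u,u]^a\otimes[u,u]$ is symmetric. Polarizing gives an $L$-equivariant map from $\Lambda^{2a+2}L$ to the $1$-cycles, and hence a natural map
\[\phi_a\colon\cH_0^{(1^{2a+2})}\longrightarrow\cH_1^{(a,1)}.\]
By Lemma~\ref{lem:remove}, its restriction is a nonzero multiple of
\begin{equation}\label{eq:phi}
\Lambda^{2a+1}L/\partial\Lambda^{2a+2}L\longrightarrow K_{(a,1)},\qquad u^{2a+1}\longmapsto[u,u]^a\otimes u.
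\end{equation}

\begin{prop}\label{prop:odd}
If $v$ is odd, $a\ge2$ and $a>k$, then \eqref{eq:phi} is an isomorphism.
\end{prop}

\begin{proof}
Put $\mathfrak h=\Q z\oplus I$, and let $w\in\Sym^aL\otimes L$ be a solution. Since $[v,v]\ne0$, no monomial of $w$ has two blocks $v$. Removing a block $v$ of color $1$ gives a solution with $a>k$ blocks, all in $\mathfrak h$. This is symmetric by Lemma~\ref{lem:positive}. So, after subtracting a symmetric element, we may assume that $v$ never has color $1$. By subtracting an element of $\Sym^{a+1}\mathfrak h$, we may also assume that $z$ never has color $2$. Then
\[w=G\otimes v+\gamma,\qquad G\in\Sym^a\mathfrak h,\quad\gamma\in\Sym^a\mathfrak h\otimes I.\]
No nonzero symmetric element has this form, because $\Sym^{a+1}I=0$.

Every monomial of $\gamma$ contains $z$. As $\ad_z$ is injective on $I$, the lowest power of $z$ in $F\gamma$ is one less than that in $\gamma$, and its coefficient lies in $\Sym(I)\otimes[z,I]$. Since $F\gamma=-F(G\otimes v)$, the map $w\mapsto G$ is injective.

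Let $z^{a-j}\bar G$ be the lowest term of $G$ in $z$, with $\bar G\in\Sym^jI$. The last paragraph shows that applying $\ad_v$ to the last factor of $\bar G\in\Sym^{j-1}I\otimes I$ gives an element of $\Sym^{j-1}I\otimes[z,I]$. Since $\ad_z=2\ad_v^2$ and $\ad_v$ is injective, we conclude that $\bar G\in\Sym^j[v,I]$.

Now put $Y=\bigoplus_{j\le k}v^{2a+1-j}\wedge\Lambda^jI$. It spans the source of \eqref{eq:phi}, because $\partial(v^{p+2}\wedge\beta)$, for $\beta\in\Lambda I$, is a nonzero multiple of $z\wedge v^p\wedge\beta$ plus terms without $z$. For $u=v+\iota$ with $\iota\in I$ odd, the element $[u,u]^a\otimes u$ has
\[G=(z+2[v,\iota]+[\iota,\iota])^a.\]
The part of degree $j$ in $\iota$ has lowest term $\binom aj z^{a-j}(2[v,\iota])^j$. The map $\iota^j\mapsto[v,\iota]^j$ is an isomorphism $\Lambda^jI\to\Sym^j[v,I]$. So $Y$ realizes every possible lowest term exactly once, and $Y\to K_{(a,1)}$ is bijective. Hence so is \eqref{eq:phi}.
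\end{proof}

\section{From the free Lie algebra to tropical moduli space}

\subsection{The character formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:decomp}, we need the multiplicity of $\chi_{\lambda^*}$ in $\cH_1^\nu(n)$ whenever $r_\nu\ne0$. For even $m$ we have $r_{(m)}=\lfloor m/6\rfloor$ and $r_{(m-1,1)}=\lfloor(m+4)/6\rfloor$. By \eqref{eq:known} and Proposition~\ref{prop:31}, the partitions $(m)$, $(1,1)$ and $(3,1)$ give the terms $A_{m+1}$, $B_4$ and $C$ of $\Phi$. It remains to show two things about the multiplicity of $\chi_{\lambda^*}$:
\begin{enumerate}
\item[(i)] it is zero in $\cH_1^{(a,b)}$ if $b\ge2$ and $r_{(a,b)}\ne0$;
\item[(ii)] it is the same in $\cH_1^{(m-1,1)}$ as in $B_{2m}$ if $m\ge6$.
\end{enumerate}
In (i) we have $a+b\ge6$, and either $(a,b)=(3,3)$ or $2a+b-1\ge12$.

In case (a), we have $n-1\le11$. Claim (i) follows from Lemmas~\ref{lem:remove} and~\ref{lem:vanish} and Proposition~\ref{prop:33}. By Proposition~\ref{prop:hook}, the only contribution to (ii) is the sign representation of $S_{12}$, for $m=6$. This agrees with $B_{2m}$, whose lowest term is $e_{2m}$.

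In case (b), $\lambda^*$ has at most four boxes outside its first column. Apply the test of \S\ref{sec:long} with $v$ odd and $k\le3$. Then \eqref{eq:longvanish} gives (i). By Proposition~\ref{prop:odd}, neither the kernel nor the cokernel of $\phi_{m-1}$ contains $\chi_{\lambda^*}$, which gives (ii).

In case (c), take $v$ even and $k\le5$. By \eqref{eq:longvanish}, $\chi_{\lambda^*}$ occurs in none of the groups $\cH_1$ in (i) and (ii). It does not occur in $B_{2m}$ either, because $\Lambda^{2m-1}L=0$ for these $k$.
\end{proof}

\subsection{Growth of the Betti numbers}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Put $N=n-1$. By Proposition~\ref{prop:decomp} and Lemma~\ref{lem:remove}, $\dim\rH_{n+1}(\Delta_{2,n};\Q)$ is at most the dimension of the kernel of $\delta_2$ on $M(N)$. The monomials with no block of color $2$ span a summand of dimension $N!$, which we may ignore. On the others we use three filtrations. Passing to an associated graded map cannot decrease the dimension of the kernel.

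First filter by the smallest letter $i$ of color $2$, which $\delta_2$ cannot increase. Call the block containing $i$ the \emph{anchor}. The graded map uses only those blocks of color $1$ that lie in the free Lie algebra $L^{>i}$ on the letters after $i$. Next filter by the number of letters in the other blocks of color $2$, which $\delta_2$ cannot decrease. The graded map now brackets only onto the anchor. Anchors form the free $U(L^{>i})$-module on the letter $i$, and bracketing is left multiplication. Finally, filter $U(L^{>i})$ by PBW degree.

The resulting map turns a block of color $1$ in $L^{>i}$ into a PBW factor of the anchor. It is the raising operator of an $\mathfrak{sl}_2$-action, whose weight is the number of PBW factors minus the number of such blocks. So its kernel has the dimension of the sum of the weight spaces of weights $0$ and $1$.

We count basis elements by adding letters in increasing order. The letters before $i$ can be placed in $(i-1)!$ ways. A letter $j>i$ can enter an existing block or PBW factor in $j-2$ ways. It can also start a block of color $2$, a PBW factor, or a block of color $1$. The generating function for weights is therefore
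\[(i-1)!\prod_{j=i+1}^N(j-1+q+q^{-1}),\]
whose value at $q=1$ is $(N+1)!/(i(i+1))$. For $j\ge3$,
\[|j-1+2\cos\theta|\le(j+1)\exp\Bigl(-\frac{2(1-\cos\theta)}{j+1}\Bigr).\]
By Fourier inversion, when $i\le\sqrt N$ each coefficient is $O((\log N)^{-1/2})$ times the value at $q=1$, uniformly in $i$. The terms with $i>\sqrt N$ have total dimension $O((N+1)!/\sqrt N)$. Summing over $i$ proves the upper bound.

For the lower bound, let $m\ge2$ be even. The sum $\sum_{\nu\vdash m}r_\nu\dim\chi_\nu$ is the multiplicity of $\sgn_3$ in $H^{\otimes m}$, which is $(2^m+2)/6$. So \eqref{eq:eulerdim} gives
\[\dim\rH_{n+1}(\Delta_{2,n};\Q)\ge\frac{2^m+2}6\bigl(c(N,m)-c(N,m-1)\bigr).\]
By \cite{Hwang}, uniformly for $2\le m\le2\log N$,
\[c(N,m)=(N-1)!\,\frac{(\log N)^{m-1}}{(m-1)!}\left(\frac1{\Gamma\bigl(1+\frac{m-1}{\log N}\bigr)}+O\Bigl(\frac1{\log N}\Bigr)\right).\]
Take $m$ even and within $1$ of $\log N-c_0$, for a sufficiently large constant $c_0$. For large $N$ we then have $c(N,m)\ge(1+1/\log N)\,c(N,m-1)$. Moreover, $c(N,m-1)$ has order $N!/\sqrt{\log N}$, and $2^m$ has order $N^{\log2}$. This proves the lower bound.
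\end{proof}

\subsection{Comparison with earlier data}

None of the proofs uses the tables of \cite{BCGY}, so they give an independent check. The dimension $850732$ at $n=11$ is the one found there by computer.

Expanding $\Phi$ shows that $\chi_{(3,1^{n-3})}$, for $n$ even, and $\chi_{(2,2,1^{n-4})}$, for $n$ odd, occur in $\rH_{n+1}(\Delta_{2,n};\Q)$ with multiplicity
\[\sum_{1\le j\le(n-2)/2}\lfloor j/3\rfloor.\]
For the other parity of $n$ they do not occur. For $n=12,\dots,17$, the formula gives $\chi_{(n-2,2)}$ the multiplicities $2,4,1,0,4,8$, and $\chi_{(n-2,1,1)}$ the multiplicities $0,0,4,6,1,0$. All of these agree with \cite[Table 2]{BCGY}.

\begin{rmk}\label{rmk:limits}
In degree $n$, the terms $A_{m+1}$, $B_{2m}$ and $C$ have dimensions at most $c(n-1,m)$, $c(n-1,2m-1)$ and $3c(n-1,4)$. So $\Phi$ has dimension $O((n-1)!\log n)$. This is eventually smaller than the lower bound in Theorem~\ref{thm:growth}. A formula for all $n$ and $\lambda$ must therefore contain further terms, coming from partitions $(a,b)$ with $b\ge1$ and $a+b\ge 6$.
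\end{rmk}

The lower bound comes from partitions of size close to $\log n$, where the Euler characteristic \eqref{eq:eulerdim} changes sign. We do not know whether larger partitions contribute substantially more.

\begin{ques}
Is $\dim\rH_{n+1}(\Delta_{2,n};\Q)=n!\,n^{\log2-1+o(1)}$?
\end{ques}

\end{document}
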